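\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={red}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Short Proof of the Double Cone Criterion\\ for Navier-Stokes Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Ren and Tian proved that a local suitable weak solution to the Navier-Stokes equations is regular whenever its large vorticity vectors lie in a double cone, of any aperture. We give a short proof of this theorem. The key observation is that the vorticity of a blow-up limit vanishes at the final time on the regular part of one plane, and that the cone condition and spatial analyticity spread this vanishing. The proof needs neither De Giorgi-Nash-Moser theory nor quantitative partial regularity. Its only input from Navier-Stokes theory is the classical Caffarelli-Kohn-Nirenberg theory.
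\end{abstract}

\section{Introduction}\label{sec:1}

We consider the three-dimensional incompressible Navier-Stokes equations
\begin{equation}\label{eq:NS}
\partial_t v-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \nabla\cdot v=0,
\end{equation}
together with the equation for the vorticity $\omega=\nabla\times v$,
\begin{equation}\label{eq:vort}
\partial_t\omega-\Delta\omega=\nabla\times(v\times\omega).
\end{equation}

A bound that is invariant under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$ is called critical, or of Type I. Small critical bounds give regularity \cite{CKN,Lin}. Large ones allow one to take a blow-up limit, but a further argument is then needed to exclude the singularity. Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} used backward uniqueness for this purpose in the class $L^\infty_tL^3_x$. For axisymmetric flows one uses the scalar equation for the swirl \cite{CSYT,KNSS}.

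A different family of criteria concerns the direction $\xi=\omega/|\omega|$. Constantin and Fefferman \cite{CF} obtained regularity when $\xi$ is Lipschitz in space wherever $|\omega|$ is large. Beir\~ao da Veiga and Berselli \cite{BB} lowered the requirement to H\"older continuity with exponent $1/2$, and Giga and Miura \cite{GM} to uniform continuity under a Type I assumption. Lei, Ren and Tian \cite{LRT} found a criterion that restricts only the range of $\xi$. To state it, let $Q(r)=B(r)\times(-r^2,0)$.

\begin{theorem}[{\cite[Theorem 1.1]{LRT}}]\label{thm:main}
Let $(v,p)$ be a suitable weak solution to \eqref{eq:NS} in $Q(1)$, and let $e\in\mathbb{S}^2$ and $\delta,M>0$. Assume that
\[
|\xi\times e|\le 1-\delta
\]
at every regular point of $Q(1)$ where $|\omega|>M$. Then all points of $\overline{Q(1/2)}$ are regular.
\end{theorem}

In particular, the limiting directions of the vorticity at a singular point meet every great circle \cite[Corollary 1.5]{LRT}. The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}.

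\begin{remark}
We may take $\delta\le1$ and, after a rotation, $e=e_3$. Then $\xi_3^2\ge\delta$ wherever $|\omega|>M$. Hence, with $L=\delta^{-1/2}$,
\begin{equation}\label{eq:cone}
|\omega|\le L|\omega_3|+M\qquad\text{at all regular points.}
\end{equation}
We use the hypothesis only in this form.
\end{remark}

\paragraph{Main ideas of the proof.}
The only earlier proof known to us, that of \cite{LRT}, has two parts. The first bounds the absolute flux $\int|\omega_3|\,dx_1dx_2$ through horizontal planes and deduces Type I estimates. The second, which is the harder one, shows that the flux is small at small scales. It derives a drift-diffusion inequality for the flux as a function of radius, height and time. It then applies De Giorgi-Nash-Moser theory in the quantitative shells of regularity of \cite{LR}, and iterates over scales.

We replace the second part by an argument on one time slice. By Fatou's lemma, the vorticity at the singular time is integrable over the horizontal plane through the singularity. This integral is scale invariant, so the vorticity of any blow-up limit vanishes at time $0$ on the regular part of that plane. The cone condition turns this into vanishing on an open set. Analyticity then gives vanishing on a second horizontal plane, chosen to contain no singular points. By the cone condition again, the flux near the origin is at most the flux through a disc in the second plane, and the latter tends to $0$ as $t\to0$.

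We also shorten the first part. The flux bound follows from one pointwise inequality, because the nonlinear term in the equation for $\omega_3$ is a horizontal divergence. The Type I estimate is proved directly with the maximal function.

Several ingredients come from \cite{LRT}: the absolute flux, its estimate through $\sqrt{1+\omega_3^2}$ and a one-dimensional heat equation, the removal of $M$ by blowing up, and the fact that $\omega\operatorname{sgn}\omega_3$ is divergence free when $M=0$. That vanishing vorticity at the final time forces small flux appears in Case 1 of their proof of Corollary 1.6. Obtaining trivial final data for a blow-up limit from the absolute continuity of an integral is an idea of \cite{ESS}, although we need no backward uniqueness. Interior spatial analyticity is due to Kahane \cite{K}. It was recently used in \cite{CIV} to propagate axisymmetry at times before a potential singularity.

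\paragraph{Organization of the paper.}
Section \ref{sec:2} recalls standard facts about suitable weak solutions. Section \ref{sec:3} contains the flux bound and the Type I estimate. In Section \ref{sec:4} we study the blow-up limit and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:2}

We write $x=(x_h,x_3)$ and $Q(r;x,t)=B(r;x)\times(t-r^2,t)$. The horizontal disc with center $y\in\R^3$ and radius $r$ is
\[
\D(r;y)=\{x:\ |x_h-y_h|<r,\ x_3=y_3\}.
\]
The letter $c$ denotes absolute constants, while $C$ may depend on the solution and on $L$, $M$.

\subsection{Suitable weak solutions}

A suitable weak solution in $Q(R)$ is a distributional solution to \eqref{eq:NS} with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$ that satisfies the local energy inequality
\[
\int|v|^2\phi(x,t)\,dx+2\int_{-R^2}^t\!\int|\nabla v|^2\phi
\le\int_{-R^2}^t\!\int|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2p)\,v\cdot\nabla\phi
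\]
for all $0\le\phi\in C_c^\infty(B(R)\times(-R^2,0])$ and almost every $t$. A point $(x,t)\in B(R)\times(-R^2,0]$ is \emph{regular} if $v$ is bounded in some $Q(r;x,t)$, and \emph{singular} otherwise. We use the scale-invariant quantities
\[
E(r)=\frac1r\int_{Q(r)}|\nabla v|^2,\qquad
F(r)=\frac1{r^2}\int_{Q(r)}|v|^3,\qquad
Y(r)=F(r)+\frac1{r^2}\int_{Q(r)}|p|^{3/2},
\]
and write $Y(r;x,t)$, etc., for other centers. They obey two standard inequalities (see, e.g., \cite{LS,S}):
\begin{align}
E(r)&\le c\big(Y(2r)^{2/3}+Y(2r)\big),\label{eq:energy}\\
Y(\theta r)&\le c\,\theta\, Y(r)+c\,\theta^{-2}F(r),\qquad 0<\theta\le1.\label{eq:pressure}
\end{align}
The first follows from the local energy inequality. The second follows by writing $p$ in $B(r)$ as a singular integral of $(v\otimes v)\mathbf 1_{B(r)}$ plus a harmonic function.

The next lemma collects what we need from the Caffarelli-Kohn-Nirenberg theory. See \cite[Lemma 2.2]{ESS} for (i), \cite{CKN,LS} for (ii), and \cite[Theorem 2.2]{Lin} for (iii).

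\begin{lemma}\label{lem:CKN}
Suitable weak solutions in $Q(R)$ have the following properties.
\begin{enumerate}[(i)]
\item There is an absolute $\varepsilon_0>0$ such that, if $Y(r;x,t)<\varepsilon_0$, then each $\nabla^jv$, $j\ge0$, is continuous on $\overline{Q(r/2;x,t)}$ and bounded there by $c_jr^{-j-1}$.
\item The singular set is relatively closed in $B(R)\times(-R^2,0]$ and has zero one-dimensional Hausdorff measure. All spatial derivatives of $v$ are continuous on its complement.
\item Let $(v_k,p_k)$ be a sequence of solutions for which $Y(R)$ is bounded. Along a subsequence and for every $R'<R$, we have $v_k\to u$ in $L^3(Q(R'))$ and $p_k\rightharpoonup q$ in $L^{3/2}(Q(R'))$, where $(u,q)$ is a suitable weak solution in $Q(R')$.
\end{enumerate}
\end{lemma}

By (ii), each of the functions $t$, $x_i$ and $|x-x_0|$ maps the singular set to a null subset of $\R$. Thus almost every level set of these functions consists of regular points.

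We also use the stability of regular points \cite{RS}, and recall its proof.

\begin{lemma}\label{lem:stable}
In Lemma \ref{lem:CKN}(iii), let $(x,t)$ be a regular point of $u$. There is $\rho>0$ such that $v_k$ is regular on $\overline{Q(\rho;x,t)}$ for all large $k$, and $\nabla\times v_k\to\nabla\times u$ uniformly on this set.
\end{lemma}

\begin{proof}
Let $\bar Y(r)$ be the upper limit in $k$ of $Y(r;x,t)$ for $(v_k,p_k)$. Since $u$ is bounded near $(x,t)$, \eqref{eq:pressure} with a small fixed $\theta$ gives $\bar Y(\theta r)\le\frac12\bar Y(r)+Cr^3$ for small $r$. Hence $\bar Y(r)<\varepsilon_0$ for some $r$. Take $\rho=r/4$. By Lemma \ref{lem:CKN}(i) and \eqref{eq:vort}, the vorticities are bounded and Lipschitz in $(x,t)$ on $\overline{Q(r/2;x,t)}$, uniformly for large $k$. The Arzel\`a-Ascoli theorem completes the proof.
\end{proof}

\subsection{Spatial analyticity}

The following fact is classical at interior times \cite{K}. Since we need it at the final time, we include a proof by the usual induction on nested domains.

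\begin{lemma}\label{lem:analytic}
If $(x_0,t_0)$ is a regular point, possibly with $t_0=0$, then $v(\cdot,t_0)$ is real analytic near $x_0$.
\end{lemma}

\begin{proof}
After translating and rescaling, $(x_0,t_0)=(0,0)$ and all spatial derivatives of $U=(v,\omega)$ are continuous on $\overline{Q(1)}$. Define the finite numbers
\[
a_k=\frac1{k!}\max_{|\alpha|=k}\ \sup_{0<r<1}(1-r)^k\|\partial_x^\alpha U\|_{L^\infty(Q(r))}.
\]
Let $k\ge1$, $\Lambda\ge2$, $(x,t)\in Q(r)$ and $s=(1-r)/(\Lambda k)$. Then $Q(s;x,t)\subset Q(r+s)$, and $(1-r-s)^{-j}\le2(1-r)^{-j}$ for $j\le k$. A solution $w$ to the Poisson or heat equation with right side $g$ satisfies
\[
|\nabla w(x,t)|\le cs^{-1}\sup_{Q(s;x,t)}|w|+cs\sup_{Q(s;x,t)}|g|.
\]
Apply this to $-\Delta v=\nabla\times\omega$ and to \eqref{eq:vort}, each differentiated $k-1$ times. By the Leibniz rule, with an absolute $c\ge1$,
\[
a_k\le c\Lambda a_{k-1}+\frac{c}{\Lambda k}\Big(a_k+\sum_{j=0}^ka_ja_{k-j}\Big).
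\]
Take $N=1+a_0$, $\Lambda=8cN$ and $\mu=2c\Lambda$. If $a_j\le N\mu^j$ for $j<k$, then $a_k\le\frac12N\mu^k+\frac14a_k+\frac18N\mu^k$, so $a_k\le N\mu^k$. By induction, $|\partial_x^\alpha v|\le N(2\mu)^{|\alpha|}|\alpha|!$ in $Q(1/2)$ for all $\alpha$. These bounds extend to $t=0$ by continuity.
\end{proof}

\section{The flux bound and the Type I estimate}\label{sec:3}

We measure the vorticity flux by the scale-invariant quantity
\[
\Gamma(r)=\esssup_{-r^2<t<0,\ |z|<r}\ \int_{B(r)\cap\{x_3=z\}}|\omega(x,t)|\,dx_h .
\]

Suppose that Theorem \ref{thm:main} fails, so that some $(x_0,t_0)\in\overline{Q(1/2)}$ is singular. By Lemma \ref{lem:CKN}(ii), we can choose a ball $\mathcal O$ centered at $x_0$, with closure in $B(1)$, and a time $t_1\in(-1,t_0)$, such that $\partial\mathcal O\times[t_1,t_0]$ and $\overline{\mathcal O}\times\{t_1\}$ are regular. Pick an earliest singular point in $\overline{\mathcal O}\times[t_1,t_0]$ and translate it to the origin, keeping the names $\mathcal O$ and $t_1$. The singular points in $\overline{\mathcal O}\times\{0\}$ form a compact subset of $\mathcal O\times\{0\}$. Choose $0\le\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near this set. We have now arranged that
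\begin{equation}\label{eq:setup}
\begin{gathered}
\text{the origin is singular, and $\chi=1$ near $x=0$;}\\
\text{$\overline{\mathcal O}\times[t_1,0)$ and $\operatorname{supp}\nabla\chi\times[t_1,0]$ are regular.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flux}
Under \eqref{eq:cone} and \eqref{eq:setup},
\[
\sup_{t_1\le t<0}\ \sup_{z\in\R}\ \int_{\{x_3=z\}}\chi|\omega|\,dx_h<\infty .
\]
In particular, $\Gamma(r_0)<\infty$ for some $r_0>0$.
\end{lemma}

\begin{proof}
The third component of \eqref{eq:vort} reads
\[
\partial_t\omega_3-\Delta\omega_3+\nabla\cdot J=0,\qquad J=\omega_3v-v_3\omega,
\]
and $J_3=0$. Let $f=\sqrt{1+\omega_3^2}$. By \eqref{eq:cone}, $|\omega|\le Cf$ and therefore $|J|\le C|v|f$. Multiplying the equation by $\omega_3/f$, we find
\[
\partial_tf-\Delta f+\nabla\cdot\Big(\frac{\omega_3}fJ\Big)
=\frac{J\cdot\nabla\omega_3-|\nabla\omega_3|^2}{f^3}
\le\frac{|J|^2}{4f^3}\le C|v|^2 .
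\]
Multiply by $\chi$ and integrate in $x_h$. The terms containing derivatives of $\chi$ are bounded, by \eqref{eq:setup}, and the divergence of the horizontal field $\chi\omega_3J/f$ integrates to zero. Thus $W(z,t)=\int_{\{x_3=z\}}\chi f\,dx_h$, which has compact support in $z$, satisfies
\[
\partial_tW-\partial_z^2W\le g(z,t):=C\int_{\mathcal O\cap\{x_3=z\}}(1+|v|^2)\,dx_h
\qquad\text{in }\R\times[t_1,0).
\]
Since $v\in L^\infty_tL^2_x$, we have $g\in L^\infty_tL^1_z$. Duhamel's formula gives
\[
W(z,t)\le\sup W(\cdot,t_1)+\int_{t_1}^t\frac{\|g(\cdot,s)\|_{L^1}}{\sqrt{4\pi(t-s)}}\,ds\le C.\qedhere
\]
\end{proof}

The next lemma does not use the cone condition. It combines Hedberg's maximal function argument \cite{H,A} with an iteration of the kind used in \cite{S}.

\begin{lemma}\label{lem:TypeI}
Let $(v,p)$ be any suitable weak solution in $Q(R)$ with $K=\Gamma(R)<\infty$. Then
\[
\limsup_{r\to0}Y(r)\le c(K^3+K^6).
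\]
Consequently, the origin is regular if $K$ is smaller than an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $R=1$ and $K>0$. Extend $\omega$ by zero outside $B(1)$. For almost every $t$, integration in $x_3$ gives
\begin{equation}\label{eq:morrey}
\int_{B(s;x)}|\omega|\le2Ks\qquad\text{for all }x\in\R^3,\ s>0.
\end{equation}
Let $w=\nabla\times\big(\frac1{4\pi|x|}*\omega\big)$. The difference $v-w$ is harmonic in $B(1)$, and its norm in $L^1(B(1))$ is at most $c(\|v\|_{L^\infty_tL^2_x}+K)$. So $|v-w|\le H$ in $B(1/2)$, with $H$ independent of $t$.

Let $r\le1/4$, and let $m$ be the Hardy-Littlewood maximal function of $|\omega|\mathbf 1_{B(2r)}$ in the space variables. For $x\in B(r)$ and $0<s\le r$, split the convolution into dyadic shells around $x$. Using $m$ inside $B(s;x)$ and \eqref{eq:morrey} outside, we get
\[
|w(x)|\le c\int\frac{|\omega(y)|}{|x-y|^2}\,dy\le c\Big(s\,m(x)+\frac Ks\Big).
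\]
The choice $s=\min\{r,(K/m(x))^{1/2}\}$ yields
\[
|v|\le c\sqrt{Km}+cK/r+H\qquad\text{in }Q(r).
\]
By H\"older's inequality and the $L^2$ maximal theorem,
\[
F(r)\le cK^{3/2}E(2r)^{3/4}+cK^3+cH^3r^3 .
\]
Insert this in \eqref{eq:pressure}, and use \eqref{eq:energy} and $Y(r)\le16Y(4r)$, to obtain
\[
Y(\theta r)\le c\,\theta\,Y(4r)+c\,\theta^{-2}\Big(K^{3/2}\big(Y(4r)^{1/2}+Y(4r)^{3/4}\big)+K^3+H^3r^3\Big).
\]
Fix an absolute $\theta$ for which the first coefficient is at most $1/4$. By Young's inequality,
\[
Y(\theta r)\le\tfrac12Y(4r)+c\,(K^3+K^6+H^3r^3).
\]
Iteration gives the asserted bound along the radii $(\theta/4)^j$. It follows for intermediate radii because $r^2Y(r)$ is nondecreasing. The last statement follows from Lemma \ref{lem:CKN}(i).
\end{proof}

\section{Vanishing of the flux at the blow-up time}\label{sec:4}

We first compare the absolute fluxes through two discs. The idea is that a field line through the smaller disc is too steep to miss the larger one.

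\begin{lemma}\label{lem:discs}
Let $y,y'\in\R^3$ with $y_h=y'_h$, let $r>0$, and put $r'=r+L|y_3-y_3'|$. Let $T$ be the closed convex hull of $\D(r;y)\cup\D(r';y')$. If $w$ is a divergence-free $C^1$ field near $T$ with $|w|\le L|w_3|$ in $T$, then
\[
\int_{\D(r;y)}|w_3|\,dx_h\le\int_{\D(r';y')}|w_3|\,dx_h .
\]
\end{lemma}

\begin{proof}
By reflection we may assume that $y_3'>y_3$. The field $w^\varepsilon=w_3(w_3^2+\varepsilon^2)^{-1/2}\,w$ satisfies
\[
|\nabla\cdot w^\varepsilon|=\frac{\varepsilon^2\,|w\cdot\nabla w_3|}{(w_3^2+\varepsilon^2)^{3/2}}
\le L|\nabla w_3|\,\frac{\varepsilon^2|w_3|}{(w_3^2+\varepsilon^2)^{3/2}},
\]
which tends to $0$ pointwise and boundedly in $T$ as $\varepsilon\to0$. On the lateral boundary of $T$, the outer normal is a positive multiple of $(n_h,-L)$ with $|n_h|=1$. Since $|w_h^\varepsilon|\le Lw_3^\varepsilon$, the outward flux of $w^\varepsilon$ there is nonpositive. Apply the divergence theorem in $T$ and let $\varepsilon\to0$.
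\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails, and arrange \eqref{eq:setup}.

\smallskip
\emph{Step 1. The blow-up limit.} By Lemmas \ref{lem:flux} and \ref{lem:TypeI}, $Y(r)$ stays bounded as $r\to0$. Take $r_k\to0$ and set
\[
v_k(x,t)=r_kv(r_kx,r_k^2t),\qquad p_k(x,t)=r_k^2p(r_kx,r_k^2t),\qquad \omega_k=\nabla\times v_k .
\]
By Lemma \ref{lem:CKN}(iii) and a diagonal argument, a subsequence converges to a pair $(u,q)$ that is a suitable weak solution in every $Q(R)$. Let $\Omega=\nabla\times u$. The origin is singular for each $v_k$, so it is singular for $u$ by Lemma \ref{lem:stable}. The field $\omega_k$ satisfies \eqref{eq:cone} with $Mr_k^2$ in place of $M$, so the same lemma gives
\begin{equation}\label{eq:cone0}
|\Omega|\le L|\Omega_3|\qquad\text{at all regular points of $u$, including those with $t=0$.}
\end{equation}
By Lemma \ref{lem:CKN}(ii), we can choose $a,b\in(0,1)$ such that the planes $\{x_1=a\}$ and $\{x_3=b\}$ contain no singular point of $u$ at any time $t\le0$. Put $y=(a,0,0)$.

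\smallskip
\emph{Step 2. $\Omega(\cdot,0)$ vanishes near $y$.} On the plane $\{x_3=0\}$, define $h(x)=|\omega(x,0)|$ if $(x,0)$ is a regular point of $v$, and $h(x)=0$ otherwise. By Lemma \ref{lem:flux} and Fatou's lemma, $h$ is integrable over a disc centered at the origin. Let $\rho$ be the radius given by Lemma \ref{lem:stable} at $(y,0)$. Then
\[
\int_{\D(\rho;y)}|\Omega(x,0)|\,dx_h
=\lim_{k\to\infty}\int_{\D(\rho;y)}|\omega_k(x,0)|\,dx_h
=\lim_{k\to\infty}\int_{\D(r_k\rho;\,r_ky)}h\,dx_h=0,
\]
because the last discs shrink to the origin. Now let $x$ be close to $y$ and let $s>0$ be small. Apply Lemma \ref{lem:discs} to $\Omega(\cdot,0)$ with the discs $\D(s;x)$ and $\D(s+L|x_3|;(x_h,0))\subset\D(\rho;y)$. Together with \eqref{eq:cone0}, it gives $\Omega(x,0)=0$.

\smallskip
\emph{Step 3. $\Omega(\cdot,0)$ vanishes on $\{x_3=b\}$.} By Lemma \ref{lem:analytic}, $\Omega(\cdot,0)$ is real analytic on the open set of those $x$ for which $(x,0)$ is regular for $u$. The connected set $\{x_1=a\}\cup\{x_3=b\}$ lies in one component of this open set and contains $y$. By Step 2, $\Omega(\cdot,0)$ vanishes on that component.

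\smallskip
\emph{Step 4. The flux near the origin is small.} For almost every $t<0$, the whole slice $\R^3\times\{t\}$ is regular for $u$. For such $t$ and all $|z|<1$, Lemma \ref{lem:discs} and \eqref{eq:cone0} give
\[
\int_{\D(1;ze_3)}|\Omega(x,t)|\,dx_h\le L\int_{\D(1+2L;\,be_3)}|\Omega(x,t)|\,dx_h .
\]
The right side tends to $0$ as $t\to0$, since $\Omega$ is continuous on $\{x_3=b\}\times(-\infty,0]$ and vanishes there at $t=0$. Hence the quantity $\Gamma(r)$ for $u$ tends to $0$ as $r\to0$. By Lemma \ref{lem:TypeI}, the origin is a regular point of $u$. This contradicts Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, A note on Riesz potentials, \emph{Duke Math. J.} 42 (1975), 765--778.

\bibitem{BB} H. Beir\~ao da Veiga and L. C. Berselli, On the regularizing effect of the vorticity direction in incompressible viscous flows, \emph{Differential Integral Equations} 15 (2002), 345--356.

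\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CSYT} C.-C. Chen, R. M. Strain, H.-T. Yau and T.-P. Tsai, Lower bound on the blow-up rate of the axisymmetric Navier-Stokes equations, \emph{Int. Math. Res. Not.} (2008), rnn016.

\bibitem{CF} P. Constantin and C. Fefferman, Direction of vorticity and the problem of global regularity for the Navier-Stokes equations, \emph{Indiana Univ. Math. J.} 42 (1993), 775--789.

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, Regularity of asymptotically axisymmetric solutions to the 3D Navier-Stokes equations with analytic forcing, arXiv:2609.20803.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.

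\bibitem{GM} Y. Giga and H. Miura, On vorticity directions near singularities for the Navier-Stokes flows with infinite energy, \emph{Comm. Math. Phys.} 303 (2011), 289--300.

\bibitem{H} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{K} C. Kahane, On the spatial analyticity of solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 35 (1969), 386--405.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, Liouville theorems for the Navier-Stokes equations and applications, \emph{Acta Math.} 203 (2009), 83--105.

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 1 (1999), 356--387.

\bibitem{LR} Z. Lei and X. Ren, Quantitative partial regularity of the Navier-Stokes equations and applications, \emph{Adv. Math.} 445 (2024), 109654.

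\bibitem{LRT} Z. Lei, X. Ren and G. Tian, A geometric characterization of potential Navier-Stokes singularities, arXiv:2501.08976.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{RS} W. Rusin and V. \v{S}ver\'ak, Minimal initial data for potential Navier-Stokes singularities, \emph{J. Funct. Anal.} 260 (2011), 879--891.

\bibitem{S} G. Seregin, Estimates of suitable weak solutions to the Navier-Stokes equations in critical Morrey spaces, \emph{J. Math. Sci.} 143 (2007), 2961--2968.

\end{thebibliography}

\end{document}
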